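\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\tJ}{\widetilde J}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\diag}{diag}
\setlist[enumerate]{label=(\arabic*)}

\title{Optimal Growth and Angle Estimates in the\\ Effective Multiplicative Ergodic Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An effective multiplicative ergodic theorem bounds the growth of a product of operators on its Oseledets slow space in terms of the finite-time growth of the unrestricted product. We find the optimal such bound for Banach space operators, up to a constant depending on the codimension. It is an explicit time-ordered sum of singular value ratios. It requires a summable gap at one index and no Lyapunov exponents, and for every admissible sequence of singular values it is attained, at all times, by one sequence of matrices. When volumes deviate from their exponential rates by at most $e^{\delta n}$, it replaces the loss $7(s-1)^2\delta$ obtained by Zaidan on the $s$th slow space by a loss of at most $(5s-4)\delta$. We determine the exact loss, and the exact range of $\delta$, for every spectrum. We also show that the angle between fast and slow spaces decays with exponent at most $3\delta+8\delta^2/(\gamma-3\delta)$, where $\gamma$ is the spectral gap, and that this exponent is optimal.
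\end{abstract}

\section{Introduction}
Consider a cocycle of bounded operators over a measure preserving transformation. Along a typical orbit it yields a sequence $A_0,A_1,\ldots$ whose products $A^n=A_{n-1}\cdots A_0$ expand $j$-dimensional volumes at a definite exponential rate $l_j$. The multiplicative ergodic theorem (MET) turns this information into geometry. If the exponents $\chi_j=l_j-l_{j-1}$ satisfy $\chi_q>\chi_{q+1}$, then there is a closed subspace of codimension $q$, the \emph{slow space}, on which the growth rate drops to $\chi_{q+1}$ \cite{Os,Ru82,LL,GTQ,Bl}. In the approach of Raghunathan \cite{Ra} and Ruelle \cite{Ru79,Ru82}, this step is a deterministic statement about a single sequence. One may therefore ask how large $A^n$ can be on the slow space, given only the finite-time growth of the unrestricted products.

Zaidan \cite{Za} recently gave an answer in Banach spaces. Let $\lambda_1>\lambda_2>\cdots$ be the distinct exponents, $m_s$ their multiplicities, $M_s=m_1+\cdots+m_s$, and $F_s$ the slow space of codimension $M_{s-1}$. Suppose that $\log\norm{A_n}$ and the deviations of the logarithmic volumes from $nl_j$ are at most a constant plus $\delta n$. Zaidan proves that, for $\delta$ small compared with all the gaps above $\lambda_s$ and for $n$ large,
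\begin{equation}\label{eq:old}
\norm{A^n|_{F_s}}\le C\exp\big(n(\lambda_s+7(s-1)^2\delta)\big).
\end{equation}
Under similar bounds for the shifted products, the angle between the image of a fast space and the slow space of codimension $M_s$ at time $n$ is shown to be at least $C^{-1}e^{-C'\delta n}$. Here $C'$ is an unspecified function of $M_s$.

\subsubsection*{Main Contributions of this Paper}
We solve the extremal problems behind these estimates.
\begin{enumerate}[label=(\Alph*)]
\item For an arbitrary sequence of singular values, we decide whether a slow space must exist, and we find the largest possible growth on it up to a constant.
\item We deduce the best exponent in \eqref{eq:old}, and the best range of $\delta$, for every spectrum.
\item We obtain optimal angle estimates. Under the hypotheses of \cite{Za}, the exponent depends only on $\delta$ and one spectral gap.
\end{enumerate}
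All our results concern one-sided sequences, so they apply orbit by orbit to cocycles. We do not revisit the two-sided or measurability theorems of \cite{Za}.

\subsection{Statement of Results}
For a bounded operator $T$ between Banach spaces, the Gelfand number $c_j(T)$ is the infimum of $\norm{T|_G}$ over closed subspaces $G$ of codimension $j-1$. Following \cite{Bl}, give each finite-dimensional subspace the Haar measure for which its unit ball has the Euclidean volume. Let $\det(T|E)$ be the factor by which $T$ multiplies this measure on $E$, with value $0$ if $T|_E$ is not injective. Let $V_j(T)$ be the supremum of $\det(T|E)$ over $\dim E=j$. We put $V_0=1$, and $c_j=V_j=0$ when $j$ exceeds the dimension of the domain. In Euclidean spaces the $c_j$ are the singular values and $V_j=c_1\cdots c_j$. Finally, $\sin\theta(E,F)=\inf\{d(e,F):e\in E,\ \norm e=1\}$.

\subsubsection*{The Growth Theorems}
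Fix $q\ge1$, bounded operators $A_n:\B_n\to\B_{n+1}$, and numbers $b_n\ge\norm{A_n}$. Write $A^k_n=A_{n+k-1}\cdots A_n$, $A^n=A^n_0$ and $\sigma_j(n)=c_j(A^n)$. We always assume that $\sigma_q(n)>0$ for all $n$.

\begin{defn}\label{def:slow}
The \emph{slow space} $F\subseteq\B_0$ is the set of limits of convergent sequences $(v_n)$ with $\norm{A^nv_n}/\sigma_q(n)\to0$. The slow space of the shifted sequence $(A_{n+k})_{k\ge0}$ is denoted by $F(n)$.
\end{defn}

\begin{defn}\label{def:J}
For $1\le j\le q$, put
\[
r_j(n)=\frac{b_n\,\sigma_{j+1}(n)}{\sigma_j(n+1)},\qquad \rho_j(n)=\sum_{m\ge n}r_j(m).
\]
For a nonnegative sequence $u$, put
\[
\Phi_ju(n)=\inf_{N\ge n}\Big\{u(N)+\sum_{m=n}^{N-1}r_j(m)u(m)\Big\}.
\]
Define $J_q(n)=\min\{1,\rho_q(n)\}$, and $J_j=\Phi_jJ_{j+1}$ for $j=q-1,\ldots,1$.
\end{defn}

When every $\rho_j(n)$ is at most $1$, this gives the time-ordered sum
\[
J_1(n)=\sum_{n\le m_1\le\cdots\le m_q}r_1(m_1)\cdots r_q(m_q).
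\]
The infimum in $\Phi_j$ takes care of the indices at which there is no gap.

\begin{thm}\label{thm:main}
Suppose that $\rho_q(0)<\infty$. Then $F$ is a closed subspace of codimension $q$. There is a constant $C$, depending only on $q$, such that the following hold for all $n\ge0$.
\begin{enumerate}
\item $\displaystyle \sigma_{q+1}(n)\le\norm{A^n|_F}\le C\norm{A^n}\,J_1(n)\le C\norm{A^n}\prod_{j=1}^q\min\{1,\rho_j(n)\}$.
\item $\norm{A^nv}\ge C^{-1}\sigma_q(n)\big(d(v,F)-CJ_q(n)\norm v\big)$ for all $v\in\B_0$.
\item Let $\dim E=q$, $\sin\theta(E,F)\ge\eta>0$ and $CJ_q(n)\le\eta$. Then $c_j(A^n|_E)\ge\frac\eta4\sigma_j(n)$ for $1\le j\le q$, and $\det(A^n|E)\ge C^{-1}\eta^qV_q(A^n)$.
\end{enumerate}
\end{thm}

Both the hypothesis and the bound $\norm{A^n}J_1(n)$ are optimal for every choice of the data. Call a family of positive numbers $b_n$ and $\sigma_1(n)\ge\cdots\ge\sigma_{q+1}(n)$ a \emph{profile} if $\sigma_j(0)=1$ and $\sigma_j(n+1)\le b_n\sigma_j(n)$ for all $j$ and $n$. The data of any operator sequence whose products have rank greater than $q$ form a profile, and Definition~\ref{def:J} depends only on the profile.

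\begin{thm}\label{thm:sharp}
Take any profile and any $0<\tau\le1$. There are matrices $A_n$ on Euclidean $\R^{q+1}$ with $\norm{A_n}\le(1+\tau)b_n$, such that $A^n$ has singular values exactly $\sigma_1(n),\ldots,\sigma_{q+1}(n)$ and the following hold.
\begin{enumerate}
\item If $\rho_q(0)<\infty$, then $\displaystyle\norm{A^n|_F}\ge\Big(\frac{\tau}{2q(q+1)}\Big)^q\norm{A^n}\,J_1(n)$ for all $n\ge0$.
\item If $\rho_q(0)=\infty$, then $F=\{0\}$.
\end{enumerate}
\end{thm}

We now specialize to linear deviations. Let $\chi_1\ge\cdots\ge\chi_{q+1}$ be real numbers, and put $l_j=\chi_1+\cdots+\chi_j$ and $\gamma_j=\chi_j-\chi_{j+1}$. Let $\beta,\delta\ge0$.

\begin{assumption}\label{ass:dev}
There are constants $B,H$ such that, for all $n\ge0$,
\begin{enumerate}[label=(\roman*)]
\item $\log\norm{A_n}\le B+\beta n$;
\item $|\log V_j(A^n)-nl_j|\le H+\delta n$ for $1\le j\le q$, and $\log V_{q+1}(A^n)\le nl_{q+1}+H+\delta n$.
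\end{enumerate}
\end{assumption}

Put $\kappa_1=\beta+3\delta$ and $\kappa_j=\beta+4\delta$ for $j\ge2$, and define the \emph{loss}
\[
\Lambda=\delta+\sum_{j=1}^q\min\{\gamma_j,\kappa_j\}.
\]

\begin{cor}\label{cor:growth}
\begin{enumerate}
\item If Assumption~\ref{ass:dev} holds and $\gamma_q>\kappa_q$, then $F$ has codimension $q$ and, for all $n\ge0$,
\[
\norm{A^n|_F}\le C_q\,e^H\Bigg(\prod_{j:\,\gamma_j>\kappa_j}\frac{e^{B+4H+2\delta-\chi_j}}{1-e^{-(\gamma_j-\kappa_j)}}\Bigg)e^{n(\chi_{q+1}+\Lambda)},
\]
where $C_q$ depends only on $q$.
\item Let $\beta>0$ and $\gamma_q>\kappa_q$. There is $c>0$ such that, for each large $n$, some matrix sequence satisfies Assumption~\ref{ass:dev} with $H=0$ and $B=\chi_1+\log2$, and has $\norm{A^n|_F}\ge ce^{n(\chi_{q+1}+\Lambda)}$. It may be chosen bounded, with Lyapunov exponents $\chi_1,\ldots,\chi_{q+1}$. Alternatively, one sequence may be chosen to work for infinitely many $n$.
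\item If $\beta>0$ and $\gamma_q\le\kappa_q$, some sequence on $\R^{q+1}$ satisfies Assumption~\ref{ass:dev} and has $F=\{0\}$.
\end{enumerate}
\end{cor}

\begin{remark}\label{rem:compare}
The setting of \eqref{eq:old} is $\beta=\delta$ and $q=M_{s-1}$. Exactly $s-1$ of the gaps $\gamma_j$ are then nonzero, so $\Lambda\le(5s-4)\delta$, and it suffices that $5\delta<\lambda_{s-1}-\lambda_s$. For small $\delta$, the optimal loss is $(5s-4)\delta$ if $m_1\ge2$ and $(5s-5)\delta$ if $m_1=1$.

Under the hypotheses of the first sequential theorem of \cite{Za}, Assumption~\ref{ass:dev} holds for every $\beta=\delta>0$. (If $\chi_{q+1}=-\infty$, replace it by any real number below $\chi_q$.) Let $\delta\to0$. Then Corollary~\ref{cor:growth} and Theorem~\ref{thm:main} identify $F$ with the Oseledets slow space and recover that theorem. The lower bound for determinants in \cite{Za} loses a factor $e^{-11s^2M_s\delta n}$, whereas Theorem~\ref{thm:main}(3) loses only a constant.
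\end{remark}

\subsubsection*{The Angle Theorems}
Suppose that $\rho_q(0)<\infty$, and let $E$, $\eta$ and $n$ be as in Theorem~\ref{thm:main}(3). For $m\ge n$, define
\[
t(m)=\frac{V_{q+1}(A_n^{m-n})\,V_q(A^n)}{V_q(A^m)},\qquad
\tJ_q(m)=\sum_{i\ge m}\frac{b_i\,t(i)}{\sigma_q(i+1)},\qquad
\tJ_j=\Phi_j\tJ_{j+1}\quad(j<q).
\]

\begin{thm}\label{thm:angle}
If $\tJ_q(n)<\infty$, then $\B_n=A^nE\oplus F(n)$. The projection $\pi_n$ onto $A^nE$ along $F(n)$, whose norm is $1/\sin\theta(A^nE,F(n))$, satisfies the following bounds with $C$ depending only on $q$ and $\eta$.
\begin{enumerate}
\item $\norm{\pi_n}\le C\big(1+\norm{A^n}\tJ_1(n)\big)$.
\item For every $k\ge0$,
\[
\norm{\pi_n}\le C\,\frac{V_q(A^n)V_q(A^k_n)}{V_q(A^{n+k})}
+C\sum_{i\ge k}b_{n+i}\frac{V_{q-1}(A_n^{i+1})\,V_{q+1}(A_n^i)\,V_q(A^n)^2}{V_q(A^{n+i})\,V_q(A^{n+i+1})}.
\]
\end{enumerate}
For every profile with $\rho_q(0)<\infty$, the matrices of Theorem~\ref{thm:sharp} with $\tau=1$ and $E=F^\perp$ attain the bound (1) for all large $n$, up to a constant depending only on $q$.
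\end{thm}

The corresponding exponents involve upper bounds for the shifted products:
\begin{equation}\label{eq:shift}
\log V_j(A^k_n)\le kl_j+H+\delta(n+k).
\end{equation}

\begin{cor}\label{cor:angle}
Let $\dim E=q$ and $\sin\theta(E,F)\ge\eta>0$. Below, $c>0$ and $N$ depend only on $q$, $\eta$ and the numerical parameters in the hypotheses.
\begin{enumerate}
\item Suppose that Assumption~\ref{ass:dev} holds with $\gamma_q>\kappa_q$, and that \eqref{eq:shift} holds for $j=q+1$ and all $n,k\ge0$. Then
\[
\sin\theta(A^nE,F(n))\ge c\,e^{-n(\Lambda+\delta)}\qquad(n\ge N).
\]
If $\beta>0$, the exponent is optimal for every spectrum.
\item Let $\beta=\delta>0$ and $\gamma:=\gamma_q>5\delta$. Suppose that Assumption~\ref{ass:dev}(i) holds. For the three indices $j=q-1,q,q+1$ only, suppose that the bounds in Assumption~\ref{ass:dev}(ii) hold, and that \eqref{eq:shift} holds for $n,k\ge N^*$. Then
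\[
\sin\theta(A^nE,F(n))\ge c\exp\Big(-n\Big(3\delta+\frac{8\delta^2}{\gamma-3\delta}\Big)\Big)\qquad(n\ge N).
\]
For all $q\ge2$ and $\gamma>5\delta$ the exponent is optimal. This remains so if one assumes $|\log V_j(A^k_n)-kl_j|\le H+\delta(n+k)$ for all $j\le q+1$ and all $n,k\ge0$.
\end{enumerate}
\end{cor}

\begin{remark}
The hypotheses of item (2) are part of those used for angles in \cite{Za}, and its exponent is always less than $7\delta$. Item (1) also improves the qualitative theory. In \cite{Za}, subexponential decay of angles is derived from two-sided control of every shifted volume $V_j(A_n^k)$. Letting $\beta=\delta\to0$ in item (1) shows that an upper bound at the single index $q+1$ suffices.
\end{remark}

\subsection{Comparison with Previous Work}
\paragraph{On Growth Estimates} The one-step estimate between approximate slow spaces goes back to Raghunathan \cite{Ra}. The ratio $r_q$ is the quantity in the gap conditions of Blumenthal and Morris \cite{BM} and of Quas, Thieullen and Zarrabi \cite{QTZ}. For matrices, Gu\'eritaud, Guichard, Kassel and Wienhard \cite{GGKW} construct limit flags from summable gaps. Thus the existence of $F$ follows a known argument. The new content of Theorems~\ref{thm:main} and~\ref{thm:sharp} is the growth bound and its optimality.

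Induction on spectral levels is Ruelle's idea \cite{Ru79,Ru82}. Both Ruelle and Zaidan \cite{Za} run it forward in time and then invert a matrix by cofactors. We run it backward from infinity, so no inversion is needed. Measuring effectiveness by deviations of volumes is due to Gou\"ezel and Stoyanov \cite{GS}, who treat invertible matrix cocycles. For linear differential systems, the relation between the exponents of singular values and those of solutions is studied by Barabanov and Fominykh \cite{BF}.

\paragraph{On Angle Estimates} Explicit angle bounds under uniform hypotheses are proved in \cite{QTZ}. The first quotient in Theorem~\ref{thm:angle}(2) is essentially the reciprocal of the one in their condition (FI). The nonuniform problem, and the hypothesis \eqref{eq:shift}, come from \cite{Za}. We construct $\pi_n$ by a series of the classical Lyapunov--Perron type.

\subsection{Structure of the Paper}
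Section~\ref{sec:geom} collects the geometric facts we need. Section~\ref{sec:growth} proves Theorems~\ref{thm:main} and~\ref{thm:sharp} and Corollary~\ref{cor:growth}. Section~\ref{sec:angles} proves Theorem~\ref{thm:angle} and Corollary~\ref{cor:angle}.

\subsection*{Notations and Conventions}
Spaces are real. We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if $f\lesssim g\lesssim f$. Unless otherwise stated, $C$ depends only on $q$; we do not optimize this dependence. We put $\bar r_j=\min\{1,r_j\}$ and $x^+=\max\{x,0\}$, and $|\cdot|$ denotes a Euclidean norm.

\section{Volume and Geometry in Banach Spaces}\label{sec:geom}
\subsection{Subspaces and Volume}
For closed subspaces $G,G'$, put $\Gap(G,G')=\sup\{d(v,G'):v\in G,\ \norm v\le1\}$. Approximating $v$ by an almost nearest point of $G$ gives
\begin{equation}\label{eq:dist}
d(v,G')\le d(v,G)+2\norm v\Gap(G,G').
\end{equation}
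The Hausdorff distance $d_H(G,G')$ between the unit spheres lies between the larger of the two gaps and twice that number. It makes the closed subspaces of codimension $q$ a complete metric space \cite[IV, \S2]{Ka}. If $G$ and $G'$ both have codimension $j$ and $g=\Gap(G,G')<1/j$, then $\Gap(G',G)\le jg/(1-jg)$ \cite[Lemma 2.6]{Bl}. Gaps never exceed $1$, so in equal codimension $j$ we always have
\begin{equation}\label{eq:sym}
\Gap(G',G)\le2j\Gap(G,G').
\end{equation}

Gelfand numbers satisfy $c_j(ST)\le\norm Sc_j(T)$ and $c_j(ST)\le c_j(S)\norm T$. Determinants are multiplicative, so $V_j$ is submultiplicative. We quote two further facts from \cite{Bl}, both recalled in \cite[Section 2]{Za}. Let $j\le q+1$. The first is
\begin{equation}\label{eq:vol}
V_j(T)\approx c_1(T)\cdots c_j(T).
\end{equation}
The second is that the parallelepiped spanned by $v_1,\ldots,v_j$ has volume comparable to the product of the distances from $v_i$ to $\operatorname{span}(v_{i+1},\ldots,v_j)$. Hence, if $\dim Y=j-1$ and $x\notin Y$,
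\begin{equation}\label{eq:base}
\det(T|Y\oplus\R x)\,d(x,Y)\approx\det(T|Y)\,d(Tx,TY).
\end{equation}
In particular, for every vector $w$,
\begin{equation}\label{eq:quot}
\det(T|Y)\,d(Tw,TY)\lesssim V_j(T)\norm w.
\end{equation}

\subsection{The Geometry of Linear Operators}
The next lemma replaces the singular value decomposition. It comes from the usual greedy construction (compare \cite{BM,QTZ}), and we include the proof.

\begin{lem}\label{lem:flag}
Let $T:\B\to\B'$ satisfy $c_q(T)>0$, and put $K=2^{q+2}$. There are closed subspaces $\B=G^0\supset G^1\supset\cdots\supset G^q$, with $G^j$ of codimension $j$, such that
\[
\norm{T|_{G^j}}\le Kc_{j+1}(T)\quad(0\le j\le q),\qquad
c_j(T)\,d(v,G^j)\le K\norm{Tv}\quad(1\le j\le q,\ v\in\B).
\]
\end{lem}
\begin{proof}
Given $G^{j-1}$, put $a_j=\norm{T|_{G^{j-1}}}\ge c_j(T)$. If $a_j>0$, choose a unit vector $x_j\in G^{j-1}$ with $\norm{Tx_j}\ge a_j/2$ and a unit functional $f_j$ with $f_j(Tx_j)=\norm{Tx_j}$. Let $G^j=G^{j-1}\cap\ker(f_j\circ T)$. Do this for $j\le q$, and also for $j=q+1$ unless $a_{q+1}=0$.

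For $v\in\B$, put $v_0=v$ and $v_j=v_{j-1}-t_jx_j$, where $t_j=f_j(Tv_{j-1})/\norm{Tx_j}$. Then $v_j\in G^j$ and $\norm{Tv_j}\le2\norm{Tv_{j-1}}$, so $|t_j|\le2^j\norm{Tv}/a_j$. As the $a_j$ are nonincreasing,
\[
\norm{v-v_j}\le2^{j+1}\norm{Tv}/a_j.
\]
This proves the second inequality. If $v$ lies in the $j$-dimensional space $X=\operatorname{span}(x_1,\ldots,x_j)$, then $v_j\in X\cap G^j=\{0\}$, so $\norm{Tv}\ge2^{-j-1}a_j\norm v$. Every subspace of codimension $j-1$ meets $X$ nontrivially. Hence $a_j\le2^{j+1}c_j(T)$, which proves the first inequality.
\end{proof}

\section{Growth Theorems for Products of Operators}\label{sec:growth}
We begin with some properties of the quantities in Definition~\ref{def:J}. Since $\sigma_i(n+1)\le b_n\sigma_i(n)$,
\begin{equation}\label{eq:ratio}
\frac{\sigma_{j+1}(n)}{\sigma_j(n)}\le\bar r_j(n),\qquad\frac{\sigma_{j+1}(n+1)}{\sigma_j(n+1)}\le\bar r_j(n).
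\end{equation}
The map $\Phi_j$ is monotone and positively homogeneous. Separating the term $N=n$ gives
\begin{equation}\label{eq:rec}
\Phi_ju(n)=\min\{u(n),\ r_j(n)u(n)+\Phi_ju(n+1)\},\qquad\text{so}\qquad\bar r_j(n)u(n)\le\Phi_ju(n)\le u(n).
\end{equation}
Suppose that $u$ is nonincreasing and tends to $0$. Both entries of the minimum are at least $\Phi_ju(n+1)$, so $\Phi_ju$ is also nonincreasing and tends to $0$. Taking $N=n$ or $N\to\infty$ gives
\begin{equation}\label{eq:prod}
\Phi_ju(n)\le\min\{1,\rho_j(n)\}\,u(n).
\end{equation}
Put $J_{q+1}=1$. If $\rho_q(0)<\infty$, it follows that for $1\le j\le q$,
\begin{equation}\label{eq:J}
\bar r_j(n)J_{j+1}(n)\le J_j(n)\le J_{j+1}(n),\qquad0\le J_j(n)-J_j(n+1)\le\bar r_j(n)J_{j+1}(n).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $G^j_n$ be the flag that Lemma~\ref{lem:flag} assigns to $A^n$. Put $d_j(v,n)=d(v,G^j_n)$ for $0\le j\le q$, and $d_{q+1}(v,n)=\norm v$. For $1\le j\le q$, Lemma~\ref{lem:flag} gives
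\begin{equation}\label{eq:step}
d_j(w,n+1)\le\frac{K\norm{A^{n+1}w}}{\sigma_j(n+1)}\le\frac{Kb_n\norm{A^nw}}{\sigma_j(n+1)}.
\end{equation}
Applying this to $w\in G^j_n$ and using \eqref{eq:sym}, we obtain
\begin{equation}\label{eq:gaps}
\Gap(G^j_n,G^j_{n+1})+\Gap(G^j_{n+1},G^j_n)\lesssim r_j(n).
\end{equation}
For $1\le j\le q$, we shall track the quantity
\[
W_j(v,n)=\max_{j\le k\le q+1}\frac{\sigma_k(n)}{\sigma_j(n)}\,d_k(v,n).
\]
For $j<q$ we have, at each $(v,n)$,
\begin{equation}\label{eq:W}
d_j\le d_{j+1}\le W_{j+1},\qquad W_j=\max\Big\{d_j,\ \frac{\sigma_{j+1}}{\sigma_j}W_{j+1}\Big\}.
\end{equation}
The proof rests on two lemmas, neither of which needs $\rho_q(0)<\infty$.

\begin{lem}\label{lem:one}
For all $v$ and $n$ we have $\norm{A^nv}\lesssim\sigma_1(n)W_1(v,n)$ and, for $1\le j<q$,
\[
d_j(v,n)\le d_j(v,n+1)+Cr_j(n)W_{j+1}(v,n).
\]
\end{lem}

\begin{lem}\label{lem:descent}
Let $z_m\in\B_0$ and $u(m)\ge0$ satisfy, for all $m\ge n$,
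\[
W_q(z_m,m)\le u(m),\qquad\norm{A^{m+1}(z_{m+1}-z_m)}\le\sigma_q(m+1)u(m).
\]
Then $\norm{A^nz_n}\lesssim\sigma_1(n)\,(\Phi_1\cdots\Phi_{q-1}u)(n)$.
\end{lem}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:gaps}, the spaces $G^q_n$ converge to a closed subspace $G$ of codimension $q$. Since $d_H\le2$, we have
\begin{equation}\label{eq:conv}
d_H(G^q_n,G)\lesssim J_q(n).
\end{equation}
If $v\in G$, choose $v_n\in G^q_n$ with $v_n\to v$. By \eqref{eq:ratio}, $\norm{A^nv_n}\le Kr_q(n)\sigma_q(n)\norm{v_n}$, so $v\in F$. Conversely, if $v_n\to v$ and $\norm{A^nv_n}/\sigma_q(n)\to0$, then $d(v_n,G^q_n)\to0$ by Lemma~\ref{lem:flag}, so $v\in G$. Thus $F=G$.

\medskip\noindent\textbf{Item (1):} The first inequality holds by the definition of $c_{q+1}$, and the last follows from \eqref{eq:prod}. Let $v\in F$ be a unit vector. By \eqref{eq:conv} and \eqref{eq:ratio}, $W_q(v,m)\le CJ_q(m)$ for all $m$. Lemma~\ref{lem:descent}, with $z_m=v$ and $u=CJ_q$, gives $\norm{A^nv}\lesssim\sigma_1(n)J_1(n)$.

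\medskip\noindent\textbf{Item (2):} We have $\norm{A^nv}\ge K^{-1}\sigma_q(n)d(v,G^q_n)$. Now apply \eqref{eq:dist} and \eqref{eq:conv}.

\medskip\noindent\textbf{Item (3):} If $C$ is large enough, then \eqref{eq:dist} and \eqref{eq:conv} give $d(e,G^q_n)\ge\frac\eta2\norm e$ for $e\in E$, and also $J_q(n)\le\eta/(6K)$. Let $Y$ have codimension $j-1$ in $E$. Then $Y\oplus G^q_n$ is closed and has codimension $j-1$ in $\B_0$. A unit vector $y+w$ in this sum has $\norm y\le2/\eta$ and $\norm w\le3/\eta$. Since $\sigma_{q+1}(n)\le J_q(n)\sigma_j(n)$, we get
\[
\sigma_j(n)\le\frac2\eta\norm{A^n|_Y}+\frac{3K}\eta\sigma_{q+1}(n)\le\frac2\eta\norm{A^n|_Y}+\frac12\sigma_j(n).
\]
Hence $c_j(A^n|_E)\ge\frac\eta4\sigma_j(n)$. The bound on the determinant follows from \eqref{eq:vol}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
For $0\le k\le q$, choose $w_k\in G^k_n$ with $\norm{v-w_k}\le2d_k(v,n)$; in particular $w_0=v$. Put $w_{q+1}=0$. Then $w_k-w_{k+1}$ lies in $G^k_n$ and has norm at most $4d_{k+1}(v,n)$. So for $0\le j<q$,
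\begin{equation}\label{eq:wj}
\norm{A^nw_j}\le4K\sum_{k=j}^q\sigma_{k+1}(n)d_{k+1}(v,n)\lesssim\sigma_{j+1}(n)W_{j+1}(v,n).
\end{equation}
The case $j=0$ is the first claim.

Now let $1\le j<q$ and $e=v-w_j$. By \eqref{eq:W}, $\norm e\le2W_{j+1}(v,n)$. By \eqref{eq:dist},
\begin{align*}
d_j(v,n)=d_j(e,n)&\le d_j(e,n+1)+2\norm e\Gap(G^j_{n+1},G^j_n)\\
&\le d_j(v,n+1)+d_j(w_j,n+1)+2\norm e\Gap(G^j_{n+1},G^j_n).
\end{align*}
The last two terms are $\lesssim r_j(n)W_{j+1}(v,n)$, by \eqref{eq:step}, \eqref{eq:wj} and \eqref{eq:gaps}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Put $u_q=u$ and $u_j=\Phi_ju_{j+1}$. We show by downward induction on $j$ that $W_j(z_m,m)\lesssim u_j(m)$ for all $m\ge n$. The case $j=1$, together with Lemma~\ref{lem:one}, proves the lemma. The case $j=q$ is the hypothesis.

Let $j<q$, and assume the claim for $j+1$. By \eqref{eq:step}, \eqref{eq:ratio} and \eqref{eq:rec},
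\[
d_j(z_{m+1}-z_m,m+1)\le K\frac{\sigma_q(m+1)}{\sigma_j(m+1)}u(m)\le K\bar r_j(m)\cdots\bar r_{q-1}(m)u_q(m)\le Kr_j(m)u_{j+1}(m).
\]
Write $D(m)=d_j(z_m,m)$. Lemma~\ref{lem:one} and the induction hypothesis now give
\[
D(m)\le D(m+1)+Cr_j(m)u_{j+1}(m).
\]
Moreover, $D(N)\le Cu_{j+1}(N)$ for all $N\geq n$, by \eqref{eq:W}. Sum the displayed inequality from $m$ to $N-1$ and take the infimum over $N\ge m$. This yields $D(m)\le Cu_j(m)$. Finally,
\[
\frac{\sigma_{j+1}(m)}{\sigma_j(m)}W_{j+1}(z_m,m)\lesssim\bar r_j(m)u_{j+1}(m)\le u_j(m),
\]
so \eqref{eq:W} completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
\paragraph{Proof strategy} We prescribe the singular value decomposition of $A^n$. The right singular frame is turned in each coordinate plane $(j,j+1)$ about as fast as the bound $b_n$ allows. The angles are chosen so that the slow vector follows a path fixed in advance.

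\paragraph{Preliminary constructions} Put $\epsilon=\tau/(2q(q+1))\le\frac14$ and $D_n=\diag(\sigma_1(n),\ldots,\sigma_{q+1}(n))$. Let $R_{n,j}$ be a rotation of the coordinate plane $(j,j+1)$ through an angle $\theta_{n,j}$, where
\begin{equation}\label{eq:theta}
0\le\theta_{n,j}\le\tfrac43\epsilon\,\bar r_j(n).
\end{equation}
Define $g_n=R_{n,q}\cdots R_{n,1}$ and $A_n=D_{n+1}g_nD_n^{-1}$. Then $A^n=D_nO_n$, where $O_n=g_{n-1}\cdots g_0$ is orthogonal. So $A^n$ has the required singular values.

The $(i,k)$ entry of $g_n$ vanishes for $k>i+1$, and the $(i,i+1)$ entry is $\pm\sin\theta_{n,i}$. Also $\norm{g_n-I}\le\frac43q\epsilon$. Consider the entries of $D_{n+1}(g_n-I)D_n^{-1}$. For $k\le i$ they are at most $\frac43q\epsilon b_n$ in absolute value, because $\sigma_i(n+1)\le b_n\sigma_k(n)$. For $k=i+1$ they are at most $\frac43\epsilon b_n$, by \eqref{eq:theta}. Hence
\[
\norm{A_n}\le\norm{D_{n+1}D_n^{-1}}+\tfrac43q(q+1)\epsilon b_n\le(1+\tau)b_n.
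\]

\medskip\noindent\textbf{Item (1):} Put $N_0(n)=0$ and $N_j(n)=\epsilon^{q+1-j}J_j(n)$ for $1\le j\le q+1$. By \eqref{eq:J},
\begin{equation}\label{eq:N}
N_j(n)\le\epsilon N_{j+1}(n),\qquad0\le N_j(n)-N_j(n+1)\le\epsilon\,\bar r_j(n)N_{j+1}(n).
\end{equation}
Let $x(n)$ be the unit vector with coordinates $x_j(n)=(N_j(n)^2-N_{j-1}(n)^2)^{1/2}$. It tends to $e_{q+1}$, because $J_q(n)\to0$.

We choose the rotations so that $g_nx(n)=x(n+1)$. Fix $n$, omit it from the notation, and let a prime denote the value at time $n+1$. Put $y_j=(N_j^2-N_{j-1}'^2)^{1/2}$. Then $y_1=x_1$, $y_{q+1}=x'_{q+1}$, $y_j\ge x_j'$, and
\[
y_j^2+x_{j+1}^2=x_j'^2+y_{j+1}^2=:R^2.
\]
Let $R_{n,j}$ be the rotation taking $(y_j,x_{j+1})$ to $(x_j',y_{j+1})$. Applying these rotations in order takes $x$ to $x'$.

It remains to check \eqref{eq:theta}. The angle is $\arcsin(y_j/R)-\arcsin(x_j'/R)$. On $[0,y_j]$ the derivative of $\arcsin(\cdot/R)$ is at most $1/x_{j+1}$. By \eqref{eq:N}, $x_j$ and $y_j$ are at least $\frac{\sqrt3}2N_j$, and $x_j'\ge\frac{\sqrt3}2N_j'$. Therefore
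\[
\theta_{n,j}\le\frac{y_j-x_j'}{x_{j+1}}=\frac{N_j^2-N_j'^2}{(y_j+x_j')\,x_{j+1}}\le\frac43\cdot\frac{N_j-N_j'}{N_{j+1}}\le\frac43\epsilon\,\bar r_j(n).
\]

Let $v=x(0)$, so that $O_nv=x(n)$. The vectors $v_n=O_n^{-1}e_{q+1}$ converge to $v$, and $|A^nv_n|=\sigma_{q+1}(n)\le r_q(n)\sigma_q(n)$. Thus $v\in F$. For every $n$,
\[
|A^nv|\ge\sigma_1(n)x_1(n)=\epsilon^q\sigma_1(n)J_1(n).
\]

\medskip\noindent\textbf{Item (2):} Take $\theta_{n,j}=0$ for $j<q$ and $\theta_{n,q}=\epsilon\bar r_q(n)$, always turning in the same direction. If $v\in F$, the first $q$ coordinates of $O_nv$ tend to $0$. The first $q-1$ are constant, so they vanish. The $q$th is then $|v|\sin\Theta_n$, where $\Theta_n$ increases to infinity in steps of at most $\frac14$. This forces $v=0$. \qed

\subsection{Proof of Corollary~\ref{cor:growth}}
\noindent\textbf{Item (1):} Take $b_m=e^{B+\beta m}$. By \eqref{eq:vol},
\begin{equation}\label{eq:rj}
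r_j(m)\approx b_m\frac{V_{j+1}(A^m)V_{j-1}(A^{m+1})}{V_j(A^m)V_j(A^{m+1})}\le e^{B+4H+2\delta-\chi_j}\,e^{-(\gamma_j-\kappa_j)m}.
\end{equation}
For $j=1$ only three volumes deviate, which explains the value of $\kappa_1$. Sum this bound when $\gamma_j>\kappa_j$, and use $\min\{1,\rho_j\}\le1$ otherwise. Theorem~\ref{thm:main}(1) then gives the claim, because $\norm{A^n}\le e^{H+n(\chi_1+\delta)}$ and
\begin{equation}\label{eq:Lambda}
\chi_1+\delta-\sum_{j=1}^q(\gamma_j-\kappa_j)^+=\chi_{q+1}+\Lambda.
\end{equation}

\medskip\noindent\textbf{Items (2) and (3):} By Theorem~\ref{thm:sharp}, it suffices to construct a profile. For $y\in\R^{q+1}$, put $y_0=0$ and $\Delta_iy=y_{i+1}-2y_i+y_{i-1}$ for $1\le i\le q$. Define $y^{(0)}=(\delta,\ldots,\delta,0)$. For $1\le j\le q$, define $y^{(j)}=(\delta,\ldots,\delta)-h_je_j$, where
\[
2h_1=\min\{\gamma_1+\delta,4\delta\},\qquad2h_j=\min\{\gamma_j,4\delta\}\quad(j\ge2).
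\]
All entries lie in $[-\delta,\delta]$, and the last entries lie in $[0,\delta]$. We have
\[
\Delta_jy^{(j)}=\min\{\gamma_j,\kappa_j-\beta\},\qquad\Delta_iy^{(j)}\le0\quad(i\ne j).
\]
So $\Delta_iy\le\gamma_i$ on the convex hull of these vectors and $0$.

Fix an integer $L\ge1$ with $L\beta\ge4\delta$. A \emph{burst at time $N$} is the following motion of a vector $y(m)$. Starting from $y(N)=0$, it visits $Ny^{(0)},Ny^{(1)},\ldots,Ny^{(q)},0$ in turn, and each leg is linear and takes $L$ steps. For each $j\ge1$ it pauses for one step at $Ny^{(j)}$, from time $n_j$ to time $n_j+1$. Choose any family of disjoint bursts, and let $y(m)=0$ outside them. Put
\[
\sigma_j(m)=\exp\big(m\chi_j+y_j(m)-y_{j-1}(m)\big).
\]
Let $b_m=e^{\chi_1+\beta N}$ during a burst at time $N$, and $b_m=e^{\chi_1}$ otherwise.

This is a profile. Indeed, during a burst $\log(\sigma_i(m)/\sigma_{i+1}(m))=m\gamma_i-\Delta_iy(m)\ge(m-N)\gamma_i\ge0$, and $y_j-y_{j-1}$ changes by at most $4\delta N/L\le\beta N$ in each step. Take the matrices of Theorem~\ref{thm:sharp} with $\tau=1$. They satisfy $\log V_j(A^m)=ml_j+y_j(m)$ with $|y_j(m)|\le\delta m$. Hence Assumption~\ref{ass:dev} holds with $H=0$ and $B=\chi_1+\log2$.

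Below, $c>0$ denotes constants independent of $N$. Since $n_j-N$ is bounded,
\[
r_j(n_j)\ge c\exp\big(N(\beta-\gamma_j+\Delta_jy^{(j)})\big),\qquad\text{so}\qquad\bar r_j(n_j)\ge ce^{-N(\gamma_j-\kappa_j)^+}.
\]
If $\gamma_q\le\kappa_q$, infinitely many bursts give $\rho_q(0)=\infty$, and item (3) follows.

If $\gamma_q>\kappa_q$, then $\rho_q(0)<\infty$ by the computation in \eqref{eq:rj}. At time $n=N+L$ we have
\begin{equation}\label{eq:burst}
\sigma_1(n)=e^{n\chi_1+\delta N},\qquad\sigma_{q+1}(n)=e^{n\chi_{q+1}-\delta N}.
\end{equation}
Since $n\le n_1\le\cdots\le n_q$, \eqref{eq:J} gives $J_1(n)\ge\bar r_1(n_1)\cdots\bar r_q(n_q)$. Theorem~\ref{thm:sharp}(1) and \eqref{eq:Lambda} now give $\norm{A^n|_F}\ge ce^{n(\chi_{q+1}+\Lambda)}$. A single burst yields a bounded sequence with $V_j(A^m)=e^{ml_j}$ for large $m$. Infinitely many bursts yield the other assertion of item (2). \qed

\section{Angles Between Fast and Slow Spaces}\label{sec:angles}
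\subsection{Proof of Theorem~\ref{thm:angle}}
In this subsection, constants may also depend on $\eta$. Write $E_m=A^mE$. As $J_q$ is nonincreasing, Theorem~\ref{thm:main}(3) applies at every time $m\ge n$. In particular,
\begin{equation}\label{eq:detE}
c_j(A^m|_E)\approx\sigma_j(m)\quad(j\le q),\qquad\det(A_n^{m-n}|E_n)=\frac{\det(A^m|E)}{\det(A^n|E)}\approx\frac{V_q(A^m)}{V_q(A^n)}.
\end{equation}

\paragraph{The splitting} By submultiplicativity and \eqref{eq:vol},
\[
c_{q+1}(A^k_n)\lesssim\frac{V_{q+1}(A^k_n)}{V_q(A^k_n)}\le t(n+k),\qquad c_q(A^k_n)\ge\frac{\sigma_q(n+k)}{\norm{A^n}}.
\]
Since $\tJ_q(n)<\infty$, the shifted sequence satisfies the hypothesis of Theorem~\ref{thm:main}. Thus $F(n)$ is closed and has codimension $q$.

Using Auerbach bases, choose projections $p_m:\B_m\to E_m$ of norm at most $q$. Let $w\in\B_n$ be a unit vector, and put $w_m=A_n^{m-n}w$. Define $e_m\in E$ by $A^me_m=p_mw_m$. By \eqref{eq:quot} and \eqref{eq:detE},
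\[
\norm{w_m-p_mw_m}\le(1+q)\,d(w_m,E_m)\lesssim t(m).
\]
We have $A^{m+1}(e_{m+1}-e_m)=p_{m+1}A_m(w_m-p_mw_m)$, and so
\begin{equation}\label{eq:incr}
\norm{A^{m+1}(e_{m+1}-e_m)}\lesssim b_mt(m),\qquad\norm{e_{m+1}-e_m}\lesssim\frac{b_mt(m)}{\sigma_q(m+1)}.
\end{equation}
Hence $e_m$ converges to some $e\in E$, and $\norm{e-e_m}\lesssim\tJ_q(m)$.

The vectors $w-A^ne_m$ converge to $w-A^ne$, and their images under $A_n^{m-n}$ have norm $\lesssim t(m)$. Moreover,
\[
\frac{t(m)}{c_q(A_n^{m-n})}\le\norm{A^n}\frac{t(m)}{\sigma_q(m)}\le\norm{A^n}\frac{b_mt(m)}{\sigma_q(m+1)}\longrightarrow0.
\]
So $w-A^ne\in F(n)$, and $\B_n=E_n+F(n)$. Counting dimensions shows that the sum is direct. Thus $\pi_nw=A^ne$.

\medskip\noindent\textbf{Item (1):} We apply Lemma~\ref{lem:descent} to the sequence $A_0|_E,A_1,A_2,\ldots$ with initial space $E$. For this sequence $G^q_m=\{0\}$ and the $(q+1)$st Gelfand number vanishes, so $W_q(z,m)=\norm z$. By \eqref{eq:detE}, its ratios $r_j(m)$ with $j<q$ and $m\ge n$ are comparable to the original ones, and hence so are the maps $\Phi_j$. By \eqref{eq:incr}, the hypotheses of the lemma hold with $z_m=e-e_m$ and $u=C\tJ_q$. Therefore $\norm{A^nz_n}\lesssim\sigma_1(n)\tJ_1(n)$. Since $\pi_nw=p_nw+A^nz_n$, item (1) follows.

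\medskip\noindent\textbf{Item (2):} Write
\[
\pi_nw=A^ne_{n+k}+\sum_{i\ge k}A^n(e_{n+i+1}-e_{n+i}).
\]
By \eqref{eq:vol} and \eqref{eq:detE}, the minimal expansion of $A_n^{i+1}$ on $E_n$ satisfies
\[
c_q(A_n^{i+1}|_{E_n})\gtrsim\frac{V_q(A^{n+i+1})}{V_q(A^n)\,V_{q-1}(A_n^{i+1})}.
\]
Together with \eqref{eq:incr}, this bounds the series by the sum in item (2).

For the first term, put $x=A^ne_{n+k}$ and $S=p_{n+k}A^k_n$, so that $Sx=Sw$. We may assume $x\ne0$. Choose a hyperplane $Y\subset E_n$ with $d(x,Y)=\norm x$. By \eqref{eq:base} and \eqref{eq:quot},
\[
\det(S|E_n)\norm x\approx\det(S|Y)\,d(Sw,SY)\lesssim V_q(S)\lesssim V_q(A^k_n).
\]
As $S=A^k_n$ on $E_n$, \eqref{eq:detE} gives the required bound for $\norm x$.

\paragraph{Optimality} Consider the matrices of Theorem~\ref{thm:sharp} with $\tau=1$. Their norms are bounded by $2b_m$, and doubling $b_m$ changes each $J_j$ and $\tJ_j$ by a factor of at most $2^q$. Let $v$ be a unit vector spanning $F$, let $E=F^\perp$, and let $n$ be large.

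Here $V_{q+1}$ is the absolute value of the determinant, so $t(m)=\sigma_{q+1}(m)/\sigma_{q+1}(n)$. Once $\rho_q(n)\le1$, homogeneity gives $\tJ_1(n)=J_1(n)/\sigma_{q+1}(n)$. By Definition~\ref{def:slow}, $A^nv\in F(n)$, so $A^nv$ spans $F(n)$. Also $d(A^nv,E_n)=V_{q+1}(A^n)/\det(A^n|E)\approx\sigma_{q+1}(n)$. Angles are symmetric in Euclidean space, and therefore
\begin{equation}\label{eq:anglesharp}
\norm{\pi_n}=\frac{|A^nv|}{d(A^nv,E_n)}\approx\frac{\norm{A^n|_F}}{\sigma_{q+1}(n)}\gtrsim\norm{A^n}\tJ_1(n).
\end{equation}
Since also $\norm{\pi_n}\ge1$, the bound (1) is attained. \qed

\subsection{Proof of Corollary~\ref{cor:angle}}
Constants may now depend on all the numerical parameters, but not on $n$. Take $b_m=e^{B+\beta m}$. In both items, \eqref{eq:rj} with $j=q$ shows that $J_q$ decays exponentially. So the condition $CJ_q(n)\le\eta$ holds for $n\ge N$.

\medskip\noindent\textbf{Item (1):} We have $t(m)\lesssim\exp\big((m-n)\chi_{q+1}+2\delta m+\delta n\big)$. Hence
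\[
\tJ_q(m)\lesssim e^{n(\delta-\chi_{q+1})}e^{-(\gamma_q-\kappa_q)m}.
\]
By \eqref{eq:prod}, \eqref{eq:rj} and \eqref{eq:Lambda}, $\norm{A^n}\tJ_1(n)\lesssim e^{n(\Lambda+\delta)}$. Now apply Theorem~\ref{thm:angle}(1).

For optimality, take the example with a single burst from the proof of Corollary~\ref{cor:growth}. It satisfies \eqref{eq:shift} for $j=q+1$ with $H=0$, since
\[
\log V_{q+1}(A^k_m)-kl_{q+1}=y_{q+1}(m+k)-y_{q+1}(m)\qquad\text{and}\qquad0\le y_{q+1}(m)\le\delta m.
\]
At the time $n$ in \eqref{eq:burst}, the estimate \eqref{eq:anglesharp} gives $\norm{\pi_n}\gtrsim e^{n(\Lambda+\delta)}$.

\medskip\noindent\textbf{Item (2), the estimate:} For $n\ge N^*$ the series $\tJ_q(n)$ converges, by the same bound on $t(m)$ for $m\ge n+N^*$. For $n,k\ge N^*$, Theorem~\ref{thm:angle}(2) gives
\[
\norm{\pi_n}\lesssim e^{3\delta n+2\delta k}+\sum_{i\ge k}e^{7\delta n-(\gamma-5\delta)i}.
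\]
Take $k=N^*+\lceil4\delta n/(\gamma-3\delta)\rceil$. Then $7\delta n-(\gamma-5\delta)k\le3\delta n+2\delta k$, and the estimate follows.

\medskip\noindent\textbf{Item (2), optimality:} First let $q=2$, with spectrum $(0,0,-\gamma)$. Given $n\ge1$, put
\[
k=\Big\lceil\frac{4\delta n}{\gamma-3\delta}\Big\rceil,\qquad u=n+k,\qquad a=\delta u.
\]
Then $\gamma k=3a+\delta n+O(1)$. Define
\begin{gather*}
A_{n-1}=\diag(1,e^{\delta n},e^{-\gamma-\delta n}),\qquad
A_u=\begin{pmatrix}1&0&0\\0&1&e^a\\0&0&e^{-\gamma}\end{pmatrix},\\
A_m=\diag\big(e^{a/k},e^{-(2a+\delta n)/k},e^{-a/k}\big)\qquad(n\le m<u),
\end{gather*}
and let $A_m=\diag(1,1,e^{-\gamma})$ at all other times.

We check the deviation bounds for the product $P$ over an arbitrary window $[s,t)$ of integers. Let $\lambda$ be the fraction of $[n,u)$ that the window contains. Let $\iota=1$ if the window contains $n-1$, and $\iota=0$ otherwise. Then $\iota\delta n\le\delta t$. Also $\lambda\le t/u$, so $\lambda a\le\delta t$. The diagonal entries of $P$ are $e^{p_1},e^{p_2},e^{p_3}$, where
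\[
p_1=\lambda a,\qquad p_2=\iota\delta n-\lambda(2a+\delta n),\qquad p_3=-\iota\delta n-\lambda a-\gamma(t-s-\lambda k).
\]
The only other possible nonzero entry is $Z=P_{23}$, which vanishes unless the window contains $u$. In that case $a\le\delta t$ and $0<Z\le e^{a-\lambda a}$, with equality if $s\ge n$. Recall that $V_j(P)$ is comparable to the largest $j\times j$ minor.
\begin{itemize}
\item Every entry is at most $e^{\delta t}$, and $p_1\ge0$. So $1\le V_1(P)\lesssim e^{\delta t}$.
\item The possible nonzero $2\times2$ minors are $e^{p_1+p_2}$, $e^{p_1+p_3}$, $e^{p_2+p_3}$ and $e^{p_1}Z$. All are at most $e^{\delta t}$. If $\iota=1$ or $\lambda=0$, then $p_1+p_2\ge-\lambda a\ge-\delta t$. Otherwise $n\le s<u$, and then $p_1+p_3=0$ if $t\le u$, while $e^{p_1}Z=e^a$ if $t>u$. So $|\log V_2(P)|\le\delta t+O(1)$.
\item We have $\log V_3(P)+\gamma(t-s)=\lambda(\gamma k-2a-\delta n)=\lambda a+O(1)$.
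\end{itemize}
Thus all the hypotheses hold in their two-sided form, with $B$ and $H$ independent of $n$.

The plane $E=\operatorname{span}(e_1,e_2)$ is invariant. Put $\xi=e^{2a+\delta n}=e^{3\delta n+2\delta k}$. The product $A_n^{k+1}$ maps $e_3-\xi e_2$ into $\R e_3$, so this vector spans $F(n)$. Consequently
\[
\sin\theta(A^nE,F(n))\le\xi^{-1}\le\exp\Big(-n\Big(3\delta+\frac{8\delta^2}{\gamma-3\delta}\Big)\Big).
\]
Pulling back by $A^n$, we see that $F$ is spanned by $e_3-\xi e^{-(\gamma+2\delta)n}e_2$. Since $\gamma>5\delta$, we have $k\le2n+1$, so the coefficient of $e_2$ is at most $e^{2\delta}$ in absolute value. Hence $\sin\theta(E,F)$ is bounded below independently of $n$.

For $q>2$, add $q-2$ coordinates on which every $A_m$ acts as the identity, and include them in $E$. The $j$th volume of a product is then the maximum of $V_i(P)$ over $(j-q+2)^+\le i\le\min\{3,j\}$. So the deviation bounds persist, and the angles are unchanged. \qed

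\end{document}
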